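# A determinant formula and a global parametrisation of spectral curves for Moser–Calogero particles with elliptic potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectral curve of $N$ particles interacting through the Weierstrass $\wp$ function is encoded by the D'Hoker–Phong polynomial. Vaninsky showed that in the trigonometric limit it becomes the characteristic polynomial of an explicit matrix. For repulsive particles we remove the limit. For every rectangular period lattice the polynomial is the characteristic polynomial of the same matrix at another real state, and it is an explicit Gaussian average of Vaninsky's determinants. We determine exactly which polynomials occur. The periods of the curve parametrise them by a shifted Weyl chamber that does not depend on the lattice. After a global canonical transformation these periods become the eigenvalues of the trigonometric matrix. Applications to the ground state, Liouville tori and symplectic volumes follow.

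## 1. Introduction

Consider $N\ge2$ repulsive particles on a circle with the Hamiltonian
$$H=\sum_{j}\frac{p_j^2}{2}+m^2\sum_{j<k}\wp(q_j-q_k).$$
After rescaling, $m=1$ and the periods of $\wp$ are $2\pi$ and $iT$, with $T>0$. Krichever [K] integrated this system by means of an $N$-sheeted cover of the elliptic curve. The same covers appear in supersymmetric Yang–Mills theory [DW]. In that connection D'Hoker and Phong [DP1] encoded each cover by a monic polynomial $Q$ of degree $N$.

Vaninsky [V] proved that in the trigonometric limit $T=\infty$
$$Q(x)=\det(x-\mathcal L(p,q)),\qquad \mathcal L_{jk}=p_j\delta_{jk}+\frac{i(1-\delta_{jk})}{2\sin\frac12(q_j-q_k)}. \tag{1.1}$$
For finite $T$, D'Hoker and Phong [DP2] expressed $Q$ as a sum over pairings of the particles. Periods of the curve are known to be local action variables [GN, KP]. These results do not say which curves come from real particles. For $T=\infty$ that question was settled by Ruijsenaars [R], see also [FA, LMRS]: the spectra of $\mathcal L$ fill the chamber
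$$C=\{a\in\mathbb R^N:\ a_n-a_{n+1}\ge1,\ \ 1\le n<N\}.$$
In [LMRS] an elliptic analogue of the resulting stratification of the phase space is announced and left to future work. We know of no proof in the literature.

We prove the following for every $T>0$ and every $N$.

* The roots of $Q$ are real and at least one unit apart. Hence $Q(x)=\det(x-\mathcal L(p',q'))$ for a real state $(p',q')$. At the original state, $Q$ is an explicit average of the determinants (1.1).
* A real monic polynomial $Q$ comes from a real state if and only if, for every real $\alpha$, all roots of $\sum_{y\in\alpha+\mathbb Z}e^{-Ty^2/2}Q(x+y)$ are real.
* Normalised periods $a_1,\dots,a_N$ map the set of these polynomials homeomorphically onto $C$. Singular curves are included.
* There is a canonical transformation $\Psi_T$ of the whole phase space such that $\prod_n(x-a_n)=\det(x-\mathcal L\circ\Psi_T)$.

The transformation $\Psi_T$ comes from a classification theorem, and we do not have it in closed form. Attractive particles are not treated.

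Several of our tools have precedents. A plane with pairs of glued cuts was used for these curves by Nekrasov and Okounkov [NO]; for a related use of real-normalised differentials see [GK]. Parametrisation by gap data is modelled on the theory of Hill's operator [MO, FM]. The kernel in section 4 is, up to normalisation, the scattering shift of hyperbolic Calogero particles, see [Sp].

Section 2 collects known facts. In section 3 we uniformise the curve and prove the determinant formula. Sections 4 and 5 study the periods and their Hamiltonian flows. Section 6 contains the parametrisation theorem and its applications. Special functions and two quoted theorems are in section 7.

## 2. Lax matrix. Admissible polynomials

A *state* is a point of the phase space $M$ of $N$ indistinguishable particles at distinct points of $\mathbb R/2\pi\mathbb Z$. It is a connected real-analytic manifold with symplectic form $\sum dp_j\wedge dq_j$. With $\theta,h,\phi,\bar\wp$ as in section 7, we take Krichever's matrix in the form
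$$X_{jk}(z)=(p_j+ih(z))\delta_{jk}+i\phi(q_j-q_k,z)(1-\delta_{jk}).$$
Put $e^{iq}=\operatorname{diag}(e^{iq_j})$ and $\mathbf 1=(1,\dots,1)^t$. The poles of $X$ are simple and lie at the lattice points. The residue at $0$ is the rank one matrix $i\mathbf 1\mathbf 1^t$, and
$$X(z+2\pi)=X(z),\qquad X(z+iT)=e^{-iq}X(z)e^{iq}+1,\qquad X(z)^*=X(-\bar z). \tag{2.1}$$

To any monic polynomial $Q(x)=\prod_{n=1}^N(x-k_n)$ we attach the entire function
$$F(x,z)=\sum_{\nu\in\mathbb Z+1/2}e^{-T\nu^2/2+i\nu(z-\pi)}\,Q(x+\nu).$$
The spectral curve $\Gamma$ is the quotient of $\{F=0\}$ by the shifts $(x,z)\mapsto(x,z+2\pi)$ and $(x,z)\mapsto(x+1,z+iT)$.

**Theorem 1** [DP1, DP2, V]. *For every state, $\theta(z)\det(x-X(z))=F(x,z)$, where*
$$Q(x)=\exp\Big(-\sum_{j<k}\bar\wp(q_j-q_k)\,\partial_{p_j}\partial_{p_k}\Big)\prod_j(x-p_j). \tag{2.2}$$
*If $\bar\wp(q)$ is replaced by $1/(4\sin^2\frac q2)$, the right side becomes $\det(x-\mathcal L)$.*

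The first statement is formulas (1.3) and (1.6) of [DP2], with their $m$ equal to $-i$ and the sign of $z$ reversed. The variable $p$ of [V] is $-ix$. The coefficients of $Q$ Poisson commute, since the spectral invariants of $X$ do [Sk].

**Theorem 2** [R, FA]. *The eigenvalues of $\mathcal L$, in decreasing order, form a proper moment map for an effective action of $\mathbb T^N=(\mathbb R/2\pi\mathbb Z)^N$ on $M$. Its image is $C$.*

We call a real monic polynomial $Q$ of degree $N$ *admissible* if
$$Q_\alpha(\lambda)=\sum_{y\in\alpha+\mathbb Z}e^{-Ty^2/2}\,Q(\lambda+y)$$
has only real roots for every real $\alpha$. In that case let $\lambda_1(s)\ge\dots\ge\lambda_N(s)$ be the roots of $Q_{1/2+s/T}$. They are continuous and $T$-periodic in $s$. Set
$$\beta=\pi/T,\qquad \kappa=x+iz/T,\qquad f(\kappa,z)=F(\kappa-iz/T,z).$$
Completing the square in the series for $F$ gives
$$f(\lambda\pm i\beta,\pm\pi+is)=\pm e^{s^2/2T}Q_{1/2+s/T}(\lambda)=\pm\theta(\pi+is)\prod_n(\lambda-\lambda_n(s)). \tag{2.3}$$
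For a state, the roots are the eigenvalues of $Y(s)=X(\pi+is)-s/T$. This matrix is Hermitian by (2.1). Thus the polynomial of every state is admissible.

## 3. Slit domain. Determinant formula

Let $Q$ be admissible. Define the *bands* $S_n=\lambda_n(\mathbb R)$, their union $S$, and a measure $\mu$ of mass $N$ by
$$\int u\,d\mu=\frac1T\sum_n\int_0^Tu(\lambda_n(s))\,ds.$$
Let $\Omega$ be the plane with the slits $S+i\beta$ and $S-i\beta$ removed. Let $Z$ be the cylinder $\{|\Re z|\le\pi\}/iT\mathbb Z$.

**Lemma 3.** *For $\kappa\in\Omega$ the function $f(\kappa,\cdot)$ has exactly one zero in $Z$. It is simple, lies in the interior, and equals*
$$z(\kappa)=\frac1{2\beta}\int\log\frac{\kappa-\lambda+i\beta}{\kappa-\lambda-i\beta}\,d\mu(\lambda)\pmod{iT}, \tag{3.1}$$
*where the logarithm is continuous on each band.*

*Proof.* The function $G=f/\theta$ is $iT$-periodic in $z$. On the boundary circles it equals $\prod_n(\kappa\mp i\beta-\lambda_n(s))$. Each factor stays in a segment that misses $0$, so both winding numbers vanish. Since $\theta$ has one zero in $Z$, so does $f$.

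In the coordinate $\zeta=e^{2\beta z}$ the cylinder is an annulus. There $G=\frac{\zeta-\zeta_0}{\zeta-1}e^{v(\zeta)}$, where $\zeta_0$ is the zero and $v$ is holomorphic. The means of $v$ over the two boundary circles agree. Modulo $2\pi i$, the mean of $\log\frac{\zeta-\zeta_0}{\zeta-1}$ is $\log\zeta_0$ on the inner circle and $0$ on the outer one. Subtracting the two means of $\log G$ gives (3.1). ∎

**Lemma 4.** *(i) For $\lambda\in S$, the function $f(\lambda\pm i\beta,\cdot)$ has two zeros in $Z$, counted with multiplicity. Both lie on $\Re z=\pm\pi$.*

*(ii) The bands are nondegenerate intervals with disjoint interiors, and $\mu$ has no atoms. If $\lambda$ is interior to a band, the two zeros are simple.*

*(iii) If $F(x,z)=0$ and $\Im x>0$, then $0<\Re z<\pi$ modulo $2\pi$.*

*Proof.* (i) The two signs are symmetric, so we take the upper one. Put $g_\lambda(s)=G(\lambda+i\beta,\pi+is)$. This function is $T$-periodic and holomorphic near the real axis, and $g_{\bar\lambda}(\bar s)=\overline{g_\lambda(s)}$. It is not identically zero. Otherwise the values $s\in2\pi i\mathbb Z$ would give infinitely many roots of the nonzero polynomial $F(\cdot,\pi)$.

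For $\lambda\in S$ let $r$ be the number of real zeros of $g_\lambda$ in a period, with multiplicity. It is positive and even. For small $\varepsilon>0$ the function $g_{\lambda+i\varepsilon}$ has $r$ nearby zeros, none of them real, and $g_{\lambda-i\varepsilon}$ has the conjugate zeros. Exactly $r$ of these $2r$ zeros have $\Im s>0$, that is, $\Re z<\pi$.

By Lemma 3 the two functions $f(\lambda+i\beta\pm i\varepsilon,\cdot)$ have two zeros in $Z$ altogether. Hence $r=2$, and all their zeros are accounted for. An interior zero of $f(\lambda+i\beta,\cdot)$ would produce further ones by Hurwitz's theorem. Zeros on $\Re z=-\pi$ are excluded by (2.3).

(ii) Each $g_\lambda$ has finitely many zeros in a period. So no $\lambda_n$ is constant and $\mu$ has no atoms. The roots can locally be labelled analytically (section 7). Therefore the order of a zero $s$ of $g_\lambda$ is at least the number of $n$ with $\lambda_n(s)=\lambda$, and there are at most two such pairs $(n,s)$ in a period. An interior point of $S_n$ is already attained twice by the periodic function $\lambda_n$. It thus lies in no other band, and both zeros are simple.

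(iii) By (3.1), $U=\Re z(\kappa)$ is harmonic in $\Omega$, has the sign of $\Im\kappa$, and tends to $0$ at infinity. By (i) it extends continuously to the slits, with values $\pm\pi$. Hence $\Im x=\Im\kappa-U/T$ vanishes on the slits and on the real axis. By the maximum principle, $\Im x\le0$ when $\Im\kappa\le0$.

Now let $F(x,z)=0$ with $\Im x>0$ and $|\Re z|\le\pi$. Admissibility gives $|\Re z|<\pi$, and then (i) gives $\kappa\in\Omega$. So $\Im\kappa>0$, and therefore $U>0$. ∎

Let $\eta_n,\eta_n'$ be independent standard Gaussian variables, and put
$$\xi(q)=\sum_{n\ge1}\Big(\frac{2n}{e^{nT}-1}\Big)^{1/2}(\eta_n\cos nq+\eta_n'\sin nq).$$

**Theorem 5.** *Let $T>0$ and let $Q$ be the polynomial of a state $(p,q)$.*

*(i) The roots of $Q$ are real, and in decreasing order they satisfy $k_n-k_{n+1}\ge1$. There is a state $(p',q')$ with*
$$Q(x)=\det(x-\mathcal L(p',q')).$$

*(ii)* $\;Q(x)=\mathbb E\,\det\big(x-\mathcal L(p,q)-\operatorname{diag}\,\xi(q_j)\big).$

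*Proof.* (i) *Step 1.* Fix $x$ with $\Im x>0$ and put $w=e^{i(z-\pi)}$. Then $F(x-\frac12,z)=w^{1/2}\Phi(w)$, where
$$\Phi(w)=\sum_{n\in\mathbb Z}c_nw^n,\qquad c_n=e^{-T(n+1/2)^2/2}Q(x+n).$$
By Lemma 4(iii), all zeros of $\Phi$ lie in the open lower half-plane.

Like every nonzero holomorphic function on $\mathbb C\setminus\{0\}$, $\Phi$ factors as $w^l\Phi_1(w)\Phi_2(1/w)$ with $\Phi_1,\Phi_2$ entire and nonzero at $0$. The estimate $\log|\Phi|\le O(1+\log^2|w|)$ shows that both have order zero. By Hadamard's theorem, $\Phi$ is a locally uniform limit of Laurent polynomials whose zeros in $\mathbb C\setminus\{0\}$ lie in the lower half-plane.

Let $A$ be a polynomial with all zeros in that half-plane, and let $r<\deg A$. By the Gauss–Lucas theorem the zeros $w_j$ of $A^{(r)}$ lie there too. So $A^{(r+1)}(0)/A^{(r)}(0)=-\sum1/w_j$ has negative imaginary part. Thus consecutive coefficients $b_n,b_{n+1}$ of our Laurent polynomials satisfy $\Im(b_{n+1}\bar b_n)\le0$. In the limit, $\Im(c_1\bar c_0)\le0$.

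*Step 2.* By Step 1 the nonconstant function $R(x)=Q(x+1)/Q(x)$ has $\Im R\le0$ in the upper half-plane. It therefore has no poles there, and $\Im R<0$. If $Q$ had roots in the upper half-plane, one with largest real part would be a pole of $R$. Hence all $k_n$ are real.

The sum $\sum_n\arg\frac{x+1-k_n}{x-k_n}$, with each term in $(-\pi,0)$, is a continuous argument of $R$ that tends to $0$ at infinity. So it stays in $(-\pi,0)$. Its boundary value at a generic real point is $-\pi$ times the number of intervals $(k_n-1,k_n)$ containing that point. These intervals are therefore disjoint, which means $(k_1,\dots,k_N)\in C$. Theorem 2 supplies $(p',q')$.

(ii) By (7.1), the covariance of $\xi$ is $c(q)=1/(4\sin^2\frac q2)-\bar\wp(q)$. On polynomials of degree at most one in each $p_j$, averaging over the shifts $p_j\mapsto p_j+\xi(q_j)$ acts as $\exp\sum_{j<k}c(q_j-q_k)\partial_{p_j}\partial_{p_k}$. By Theorem 1 this operator takes $\det(x-\mathcal L)$ to (2.2). ∎

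**Remark.** At $T=\infty$ the field $\xi$ vanishes and (ii) is (1.1). By Theorem 2, the constant $1$ in (i) is the best one valid for all $T$. Part (ii) is a short consequence of [DP2] and [V]. Reality of the roots, without their separation, also follows from (2.2) and the Heilmann–Lieb theorem on matching polynomials [HL].

One cannot extend (1.1) just by choosing better functions of the positions as matrix entries.

**Lemma 6.** *For $N\ge4$ and $T<\infty$ there is no complex $N\times N$ matrix function $B(q)$ with $Q(x)=\det(x-\operatorname{diag}p-B(q))$ for all states.*

*Proof.* Suppose $B$ exists, and take $q_j=jy$ for $j\le4$, with $y$ small. Formula (2.2) prescribes the principal minors of $B$. Those of odd order vanish, and $B_{jk}B_{kj}=\bar\wp(q_j-q_k)\ne0$ for distinct $j,k\le4$. A diagonal conjugation makes $B_{1k}=-B_{k1}$ for $k\le4$. The minors of order three then force the leading $4\times4$ block to be skew-symmetric.

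Its determinant is $(b_1+b_2+b_3)^2$, where the $b_i$ are the terms of the Pfaffian. By (2.2) it also equals $b_1^2+b_2^2+b_3^2$. Hence $\sum1/b_i=0$. For the odd series $v=\bar\wp^{-1/2}=y+v_3y^3+\cdots$ this says
$$v(2y)^2=v(y)^2+v(y)v(3y),$$
the signs being fixed by the terms of order $y^2$. In order $y^{k+1}$ the coefficient $v_k$ enters with the factor $2^{k+2}-3^k-5$, which is nonzero for $k\ge5$. So $v_3$ determines $v$, and $v$ is the solution $\sin(cy)/c$ with $c^2=-6v_3$. Then the nonconstant elliptic function $1/\bar\wp$ is entire, which is impossible. ∎

## 4. Bands and gaps. Periods as moduli

Let $Q$ be admissible. Introduce
$$K(y)=\frac1{4\pi\beta}\log\Big(1+\frac{4\beta^2}{y^2}\Big)=\frac1{2\beta}\int_0^{2\beta}\frac{b\,db}{\pi(y^2+b^2)}.$$
As an average of Poisson kernels, $K$ is an even probability density with strictly positive Fourier transform. Formula (3.1) gives $U(\lambda+i\beta)=\pi(K*\mu)(\lambda)$ for all real $\lambda$; on $S$ one uses monotone convergence. So $K*\mu=1$ on $S$ and $K*\mu<1$ elsewhere.

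Put $\mathcal N(\lambda)=\mu((\lambda,\infty))$ and
$$W(\lambda)=\lambda+(K*\mathcal N)(\lambda)=\lambda+\int_\lambda^\infty (K*\mu)(t)\,dt.$$
This function is constant on each band and strictly increasing off $S$. Define
$$a_n=W|_{S_n}-n+\tfrac12. \tag{4.1}$$

**Lemma 7.** *The vector $a$ lies in $C$, and $a_n-a_{n+1}=1$ exactly when $S_n$ and $S_{n+1}$ touch. Moreover $|a_n-\lambda|\le N$ for $\lambda\in S_n$, and $\sum a_n=\sum k_n$.*

*Proof.* The number $a_n-a_{n+1}-1$ is the integral of $1-K*\mu$ over the gap between the two bands. The bound follows from $0\le K*\mathcal N\le N$.

Since $K$ is even, $\int(K*\mathcal N)\,d\mu=N^2/2=\sum(n-\frac12)$. Integrating $W$ against $\mu$ therefore gives $\sum a_n=\int\lambda\,d\mu$. The sum of the roots of $Q_\alpha$ differs from $\sum k_n$ by an odd periodic function of $\alpha$, whose mean is zero. ∎

In the strip $|\Im\kappa|<\beta$ take the branch of (3.1) that vanishes at $+\infty$. It is bounded and satisfies $z(\bar\kappa)=-\overline{z(\kappa)}$.

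Let $\lambda$ be interior to $S_n$. As $\kappa\to\lambda+i\beta$ vertically from below, $z(\kappa)$ can accumulate only at zeros of $f(\lambda+i\beta,\cdot)$. These are discrete, so it converges to one of them, say $\pi+is$. At $\lambda-i\beta$ it converges to $-\pi+is$. At both ends $x=\lambda+s/T$. Thus the segment $[\lambda-i\beta,\lambda+i\beta]$ defines a closed loop $A_n$ on $\Gamma$.

**Lemma 8.** *We have $a_n+n-\frac12=\frac1{2\pi}\int_{A_n}x\,dz$. Near every admissible polynomial, $a_n$ is the restriction of an analytic function of the coefficients of $Q$, with differential*
$$\delta a_n=-\frac1{2\pi}\int_{A_n}\frac{\delta F\,dz}{F_x}. \tag{4.2}$$

*Proof.* Apply Cauchy's theorem to $z\,d\kappa$ on the half-strip $\Re\kappa>\lambda$, $|\Im\kappa|<y$, and let $y\to\beta$. Since $z(t+iy)-z(t-iy)=2U(t+iy)=O(t^{-2})$, we obtain
$$W(\lambda)=\lambda-\frac1{2\pi}\int_{\lambda-i\beta}^{\lambda+i\beta}z\,d\kappa. \tag{4.3}$$
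Integration by parts, with $x=\kappa-iz/T$, turns the right side into $\frac1{2\pi}\int_{A_n}x\,dz$.

By Lemmas 3 and 4(ii), $f_z\ne0$ along the closed segment. The implicit function theorem continues $z(\kappa)$ on this segment analytically in the coefficients of $Q$. For a nearby admissible polynomial the continuation is its branch (3.1). Indeed, that branch depends continuously on $Q$ near $\kappa=\lambda$, so the two agree there, and hence along the segment. Also $\lambda$ remains in $S_n$. Thus (4.3) gives the analytic extension. Finally,
$$\delta z\,d\kappa=-\frac{\delta f\,d\kappa}{f_z}=\frac{\delta F\,dz}{F_x},$$
which proves (4.2). ∎

Note that the lemma applies also when some bands touch.

**Lemma 9.** *An admissible polynomial is determined by $a$.*

*Proof.* Let $Q$ and $\tilde Q$ have the same $a$. Suppose $\mathcal N(\lambda)>\tilde{\mathcal N}(\lambda)$, and put $n=\lceil\mathcal N(\lambda)\rceil$. From $\mathcal N(\lambda)>n-1$ we get $\lambda<\max S_n$. From $\tilde{\mathcal N}(\lambda)<n$ we get $\lambda>\min\tilde S_n$. By monotonicity,
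$$W(\lambda)\le a_n+n-\tfrac12\le\tilde W(\lambda).$$
The same argument applies with the two polynomials exchanged. So the compactly supported continuous function $d=\mathcal N-\tilde{\mathcal N}$ satisfies
$$d\cdot(K*d)=d\cdot(W-\tilde W)\le0$$
everywhere. Integrating gives $\int\hat K|\hat d|^2\le0$. Hence $d=0$ and $\mu=\tilde\mu$.

By Lemmas 3 and 4(i), $F$ and $\tilde F$ now have the same zeros for $|\Re z|<\pi$. For generic $z$ the roots in $x$ are simple, because $F_x=-f_z\,z'(\kappa)$ on the curve. Both functions have leading coefficient $\theta(z)$ in $x$. Therefore $F=\tilde F$ and $Q=\tilde Q$. ∎

## 5. Real ovals. Flows of the periods

The $a_n$ are real-analytic functions on $M$, and they Poisson commute. The map $a:M\to\mathbb R^N$ is proper. Indeed, by Lemma 7 a bound on $a$ bounds the Hermitian matrix $X(\pi)$. This bounds the momenta and keeps the particles apart, since $\phi(q,\pi)$ has a pole at $q=0$. In particular, the flows of the $a_n$ are complete.

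To find their periods we use linearisation on the Jacobian, as in [K, KP]. We include the argument because the exact normalisation matters.

Consider a state whose bands are pairwise disjoint. Then $F_x\ne0$ over $\Re z=\pi$, and $f_z\ne0$ over $|\Re z|<\pi$, so $\Gamma$ is smooth. Add the point $\kappa=\infty$, where $z=iN/\kappa+O(\kappa^{-2})$. The result is a compact Riemann surface with $N$ sheets over the $z$-torus.

Over $\Re z=\pi$ lie $N$ real ovals $B_n$, one for each band. Their complement is $\Omega\cup\{\infty\}$, a sphere with $2N$ holes. So $\Gamma$ is connected and has genus $N$. The loop $A_n$ crosses $B_n$ once and misses the other ovals, so $A_n\cdot B_k=\pm\delta_{nk}$.

Let $\Pi$ be the spectral projector of $X(z)$ for the eigenvalue $x$. On $\{F=0\}$, with the points $\kappa=\infty$ added, consider
$$\Xi=\Pi\,dz=\theta(z)\operatorname{adj}(x-X(z))\,\frac{dz}{F_x}.$$
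This matrix differential is holomorphic and nowhere zero:

* The matrix $\theta\operatorname{adj}(x-X)$ is entire, since the residues of $X$ have rank one. The form $dz/F_x$ has no zeros or poles on a smooth curve.
* Off the lattice, a zero of the adjugate would be a singular point of the curve.
* Over $z=0$, finite values of $\kappa$ are real, so $z'(\kappa)=-i\int((\kappa-\lambda)^2+\beta^2)^{-1}d\mu\ne0$. Hence $\operatorname{tr}\Xi=dz\ne0$ there.
* At $\kappa=\infty$ we have $zX\to i\mathbf 1\mathbf 1^t$ and $zx\to iN$, so $\Pi\to\mathbf 1\mathbf 1^t/N$.

Locally, then, $\Xi=\psi\psi^+$, with a nowhere vanishing holomorphic column $\psi$ and a nowhere vanishing row $\psi^+$ of holomorphic differentials. The diagonal entries
$$\omega_j=\psi_j\psi_j^+=-\frac{\partial F}{\partial p_j}\,\frac{dz}{F_x}$$
are holomorphic differentials on $\Gamma$. The sum of $\omega_j$ over the sheets is $dz$.

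Let $D_j$ be the zero divisor of $\psi_j$, and let $z^*(c)$ be the fibre of $\Gamma$ over $c$. By (2.1), the function $\psi_j\theta(z+q_k)/(\psi_k\theta(z+q_j))$ is single-valued on $\Gamma$. So the divisor class
$$\mathcal D=[D_j-z^*(-q_j)]$$
does not depend on $j$.

**Lemma 10.** *A state with disjoint bands is determined by $Q$ and $\mathcal D$.*

*Proof.* Normalise the eigenvector by $\psi_1=\theta(z+q_1)$. Then $\psi$ is meromorphic, and $\psi_k$ has the multipliers of $\theta(z+q_k)$. The divisor of the vector $\psi$ is $z^*(-q_1)-D_1$, and $\psi^+$ has the opposite divisor.

Let $\tilde\psi$ belong to a second state with the same $Q$ and $\mathcal D$. Multiply it by a meromorphic function on $\Gamma$ so that its divisor equals that of $\psi$. Then $\tilde\psi\psi^+$ is holomorphic, and its sum over the sheets is $J(z)\,dz$ with $J$ entire.

The entry $J_{jk}$ is $2\pi$-periodic and is multiplied by $e^{-i(\tilde q_j-q_k)}$ under $z\mapsto z+iT$. It is bounded, hence constant, and it vanishes unless $\tilde q_j=q_k$ on the circle. For generic $z$, $J$ sends the eigenbasis $\psi$ to the eigenbasis $\tilde\psi$. So $J$ is invertible and $JX=\tilde XJ$. Each row of $J$ has exactly one nonzero entry. Therefore the positions, and then the momenta, agree up to a permutation. ∎

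**Lemma 11.** *The map $a$ is the moment map of an effective action of $\mathbb T^N$ on $M$.*

*Proof. Step 1.* Let $M'$ be the open set of states with disjoint bands at which the polynomials $\partial Q/\partial p_j$ are linearly independent. It is nonempty. To see this, fix $q$ and take $p=rv$ with distinct $v_j$ and large $r$. The bands stay within bounded distance of the $p_j$. By (2.2), the Jacobian of the coefficients of $Q$ with respect to $p$ has a Vandermonde determinant as its leading term.

On $M'$ the $\omega_j$ form a basis of holomorphic differentials. Indeed, a combination of the $\partial F/\partial p_j$ has degree less than $N$ in $x$, so it vanishes on $\Gamma$ only if it vanishes identically.

*Step 2.* Follow the flow of $\sum c_na_n$ from a point of $M'$. The curve stays fixed. The velocity of $\mathcal D$ is a linear functional on holomorphic differentials, and differentiating the Abel sums gives
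$$\langle\dot{\mathcal D},\omega\rangle=-\sum_{D_j}\operatorname{res}\frac{\dot\psi_j}{\psi_j}\,\omega+\dot q_j\sum_{\text{sheets}}\frac{\omega}{dz}.$$
Take $\omega=\omega_j$ at the current time. It is divisible by $\psi_j$, so the residues vanish. Together with (4.2) this yields
$$\langle\dot{\mathcal D},\omega_j\rangle=\dot q_j=\sum_nc_n\frac{\partial a_n}{\partial p_j}=\sum_n\frac{c_n}{2\pi}\int_{A_n}\omega_j.$$
By analyticity the trajectory lies in $M'$ except at isolated times. Hence at all times
$$\dot{\mathcal D}=\sum_n\frac{c_n}{2\pi}\int_{A_n}. \tag{5.1}$$

*Step 3.* By (5.1) and Abel's theorem, the flow of $a_n$ returns $\mathcal D$ to its initial value at time $2\pi$. By Lemma 10 the time $2\pi$ map is the identity on $M'$. This map is real-analytic and $M$ is connected, so it is the identity on $M$.

Suppose the time one map of $\sum c_na_n$ is the identity. Then (5.1) shows that $\sum\frac{c_n}{2\pi}A_n$ is an integral homology class. Intersecting it with $B_n$ gives $c_n\in2\pi\mathbb Z$. So the action is effective. ∎

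## 6. Ground state. Global parametrisation. Symplectic volumes

At the ground state, $p_j=0$ and $q_j=2\pi j/N$. Vaninsky computed the spectrum of the Toeplitz matrix $\mathcal L$ there [V, Lemma 6]. The periods take the same values for every $T$.

**Lemma 12.** *At the ground state $a=\rho$, where $\rho_n=(N+1-2n)/2$.*

*Proof.* The matrix $Y(s)$ is circulant, so $Y(s)\mathbf 1=\varphi(s)\mathbf 1$ with $\varphi$ continuous. By (2.1), $Y(s+T)=e^{-iq}Y(s)e^{iq}$. Hence the vectors $e^{irq}\mathbf 1$, $0\le r<N$, form an eigenbasis of $Y(s)$ with eigenvalues $\varphi(s+rT)$. So $S=\varphi(\mathbb R)$ is connected. Lemma 7 now gives $a_n-a_{n+1}=1$ and $\sum a_n=\sum p_j=0$. ∎

**Theorem 13.** *Let $T>0$.*

*(i) A monic polynomial of degree $N$ is the D'Hoker–Phong polynomial of a state if and only if it is admissible.*

*(ii) The map $Q\mapsto a$ is a homeomorphism from the set of admissible polynomials onto $C$.*

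*(iii) There is a symplectic diffeomorphism $\Psi_T:M\to M$ such that at every state*
$$\prod_{n=1}^N\big(x-a_n(p,q)\big)=\det\big(x-\mathcal L(\Psi_T(p,q))\big).$$

*Proof.* By Lemma 11, properness and the convexity theorem of section 7, the image $a(M)$ is closed and convex. It lies in $C$ by Lemma 7 and contains $\rho$ by Lemma 12.

Any point of $C$ has the form $\rho+v$ with $v_1\ge\dots\ge v_N$. Fix $q$ and take $p=rv$. Then $Y(s)=r\operatorname{diag}v+O(1)$, so $a=rv+O(1)$ by Lemma 7. The points $(1-\frac1r)\rho+\frac1ra$ lie in $a(M)$ and tend to $\rho+v$ as $r\to\infty$. Thus $a(M)=C$.

If $Q$ is admissible, then $a(Q)\in C$ is attained by some state. By Lemma 9 the polynomial of that state is $Q$. With section 2 this proves (i), and it shows that the map in (ii) is bijective.

The map is continuous by Lemma 8. The admissible polynomials form a closed set. A bound on $a$ bounds the roots of $Q_0$, and hence the coefficients of $Q$, because $Q\mapsto Q_0$ is an invertible triangular linear map. So the bijection is proper, and (ii) follows.

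Finally, $a$ and the spectrum of $\mathcal L$ are proper moment maps of effective $\mathbb T^N$-actions on $M$ with the same image. The classification theorem of section 7 gives (iii). ∎

**Remark.** At a fixed state, $a_n$ tends to the $n$-th eigenvalue $k_n^\infty$ of $\mathcal L$ as $T\to\infty$. Indeed, for $|\alpha|<\frac12$ the roots of $Q_\alpha$ tend to $k_n^\infty-\alpha$. So $k_n^\infty\in S_n$ for large $T$, and $\mu$ tends to Lebesgue measure on $\bigcup_n[k_n^\infty-\frac12,k_n^\infty+\frac12]$. Since $K$ tends to the delta function, $W(k_n^\infty)\to k_n^\infty+n-\frac12$. Thus (iii) is a second extension of (1.1), in which the change of state is canonical.

**Corollary 14.** *Let $T>0$.*

*(i) The phase space $M$ is symplectomorphic to $T^*S^1\times\mathbb C^{N-1}$ in such a way that $a_N$ is the momentum on $T^*S^1$ and $a_n-a_{n+1}=1+\frac12|\zeta_n|^2$. The Hamiltonian depends only on $a$.*

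*(ii) The states with a given admissible polynomial form a single torus. Its dimension is the number of connected components of $S$.*

*(iii) The image of the symplectic volume under $a$ is $(2\pi)^N$ times Lebesgue measure on $C$. In particular, it does not depend on $T$.*

*Proof.* The formulas in (i) define a proper moment map with image $C$ for an effective action on $T^*S^1\times\mathbb C^{N-1}$. The classification theorem identifies this space with $M$. By (2.2), $H$ equals $\frac12\sum k_n^2$ up to a constant, so it is a function of $a$ by Lemma 9. Statements (ii) and (iii) are read off from the model, using Lemmas 7 and 9. ∎

## 7. Appendix

We use the odd theta function
$$\theta(z)=\sum_{\nu\in\mathbb Z+1/2}e^{-T\nu^2/2+i\nu(z-\pi)}=\text{const}\cdot\sin\frac z2\prod_{n\ge1}(1-e^{-nT+iz})(1-e^{-nT-iz}).$$
Its zeros are simple and form the lattice $2\pi\mathbb Z+iT\mathbb Z$. It satisfies
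$$\theta(z+2\pi)=-\theta(z),\qquad \theta(z+iT)=-e^{T/2-iz}\theta(z).$$
We set
$$h=\frac{\theta'}{\theta},\qquad \phi(q,z)=\frac{\theta'(0)\theta(q+z)}{\theta(q)\theta(z)},\qquad \bar\wp=-h'.$$
Then $h(z+iT)=h(z)-i$ and $\phi(q,z+iT)=e^{-iq}\phi(q,z)$. The function $\bar\wp$ differs from $\wp$ by a constant. For real $q$ the product formula gives
$$\bar\wp(q)=\frac1{4\sin^2\frac q2}-\sum_{n\ge1}\frac{2n\cos nq}{e^{nT}-1}. \tag{7.1}$$

*Analytic roots (Rellich).* Suppose the coefficients of a monic polynomial are real-analytic in one real parameter and its roots are always real. Then the roots can locally be labelled as real-analytic functions. The reason is that a Puiseux series whose branches are all real on both sides of its centre contains only integer powers.

*Convexity and classification* ([CDM]; [KL, section 6]). Let $\mathbb T^N$ act effectively on a connected symplectic manifold of dimension $2N$ with a proper moment map. Then the image of the moment map is closed and convex. Two such manifolds with the same image are related by a symplectic diffeomorphism that intertwines the moment maps.
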